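\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:normal}}
\newtheorem*{thmB}{Theorem \ref{thm:unique}}
\newtheorem*{corC}{Corollary \ref{cor:words}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}

\title{A Normal Form for Weakly-Reducible 4-Bridge Trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis-Monkman determined which knotted surfaces in $S^4$ have weakly-reducible 4-bridge trisections. We classify the trisections themselves, together with their weak-reducing shadow. Each has a unique normal form, consisting of a word in a free group of rank two and a trivial 3-strand tangle taken modulo commuting Dehn twists. When the tangle is sufficiently twisted, we show that the weak-reducing shadow is unique, so that the normal form is a complete invariant of the trisection alone. Every word in normal form occurs for every ribbon sphere of fusion number one.
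\end{abstract}

\section{Introduction}

\emph{Bridge trisections}, introduced by Meier and Zupan \cite{MZ} as a counterpart to trisections of 4-manifolds \cite{GK}, describe a surface in $S^4$ by three trivial tangles with a common boundary. Those with at most three bridges are standard \cite{MZ}, so the classification problem begins at four. Adapting an idea of Aranda and Zupan \cite{AZ}, Lewis-Monkman \cite{LM} calls a bridge trisection \emph{weakly-reducible} if two of its tangles share a shadow $\eps$ that misses a shadow $\delta$ of the third. He proves that the knotted connected surfaces with weakly-reducible 4-bridge trisections are exactly the ribbon spheres of fusion number one.

That theorem, like the one in \cite{AZ}, identifies the object being trisected but does not say when two trisections agree. Nielsen equivalence distinguishes some pairs of trisections \cite{Is,JMMZ}. In this article we give a complete invariant.

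Call a bridge trisection \emph{marked} if a weak-reducing shadow $\delta$ has been chosen. The shadow $\eps$, which is far from unique, is not part of the data. Fix a trivial tangle $A$ with disjoint shadows $x,y,z$ and meridians $X,Y,Z$. Let $C$ be a trivial tangle such that $A\cup\overline C$ is a two-component unlink with the strands of $x$ and $y$ in different components. Then $A$ and $C$ share a unique shadow $c$. Tubing $(A,A,C)$ along a word $w$ in $X$ and $Z$ gives a marked 4-bridge trisection $\T(w,C)$. We call $(w,C)$ \emph{normal} when $w$ begins with $Z^iX^j$, where $i,j>0$, and $c$ points away from $y$ in the sense of Definition \ref{def:normal}. Write $\tau$ for a Dehn twist.

\begin{thmA}
Every marked 4-bridge trisection of a knotted connected surface, and every unperturbed one of the unknotted sphere, is equivalent to $\T(w,C)$ for a normal pair $(w,C)$. Normal pairs $(w,C)$ and $(w',C')$ give equivalent marked trisections if and only if $w=w'$ and $C'=\tau_x^i\tau_y^j\tau_z^l(C)$ with $i+j$ even.
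\end{thmA}

For the proof, we locate all possible shadows $\eps$ in the tree of Cho and McCullough \cite{CM}. The main point is that they lie in one connected piece of it. This resembles the theorem of Freedman and Scharlemann on reducing spheres \cite{FS}, and we use their eyeglass twists. Our argument reorders saddles in the manner of thin position \cite{Ga}. It also applies to shadows that cross $\delta$, which lets us discard the marking. Below, $\dist$ is distance in the curve graph and $\tw_d$ is relative twisting about $d$.

\begin{thmB}
There is a constant $k$ with the following property. Let $(w,C)$ be normal, and suppose $A$ has shadows $d_1,d_2$ with $\dist(d_1,d_2)\ge k$ and $\tw_{d_i}(x\cup z,c)\ge k$ for $i=1,2$. Then $\T(w,C)$ is unperturbed and has exactly one weak-reducing shadow $\delta$. Hence $w$ and the class of $C$ form a complete invariant of the unmarked trisection.
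\end{thmB}

\begin{corC}
Let $K$ be a ribbon sphere of fusion number at most one, and let $w$ be any reduced word beginning with $Z^iX^j$, where $i,j>0$. Then $K$ has a trisection $\T(w,C)$ satisfying the hypotheses of Theorem \ref{thm:unique}.
\end{corC}

Some hypothesis is needed in Theorem \ref{thm:unique}; see Remark \ref{rmk:scope}. For the normal pairs it does not cover, Theorem \ref{thm:normal} lists all the trisections, but we do not determine which ones coincide once the marking is forgotten.

\subsection{Organization}
Section 2 treats curves on trivial tangles and constructs the model trisections. Section 3 determines the symmetries of the model and controls the shadows that cross $\delta$. Section 4 contains the proofs of the results above.

\subsection{Tools used}
This paper was written by an AI language model. No proof depends on a computer calculation.

\section{Preliminaries}

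\subsection{Splittings in Three Dimensions}

Curves on a marked sphere are essential, considered up to isotopy, and in minimal position unless we say otherwise. A curve counts as disjoint from itself. Mapping classes preserve orientation. For an arc $s$ joining marked points, $\sigma_s$ is the half twist about $s$, and $\tau_s=\sigma_s^2$.

Let $T$ be a trivial tangle in a ball. A \emph{shadow} is the arc in which a bridge disk meets the boundary sphere. A \emph{$T$-curve} is a curve bounding a disk in the complement of $T$. Let $\mathbf a$ be a union of disjoint $T$-curves. A \emph{wave} of a curve or arc $g$ with respect to $\mathbf a$ is a component of $g\setminus\mathbf a$ that is homotopic into $\mathbf a$, rel endpoints, in the complement of $T$. We use three standard facts.

\begin{itemize}
\item[(W)] A $T$-curve crossing $\mathbf a$ has at least two waves, coming from outermost disks. Surgery on a component $a$ of $\mathbf a$ along a wave gives two $T$-curves that cobound a pair of pants with $a$.
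\item[(B)] If $g$ has at most one wave with respect to a $T$-curve $a$ in some transverse position, then the same holds in minimal position. Indeed, the side of a bigon is a wave, and removing the bigon only merges this arc with its neighbors.
\item[(E)] If $s$ is a shadow, then $T$ is determined by $s$ and by the tangle left after deleting its strand and erasing its endpoints. In particular, pushing $s$ around any loop preserves $T$.
\end{itemize}

From now on, $F=\partial B^3$ has six marked points, and $A\subset B^3$ is the trivial tangle with disjoint shadows $x,y,z$. Each $A$-curve surrounds a unique shadow, and we identify the two. Its \emph{type} is $x$, $y$ or $z$, according to its strand. An \emph{edge} is a set of two distinct disjoint $A$-curves, and a \emph{triangle} is a set of three. In the double branched cover, $A$-curves are the non-separating meridians of a genus two handlebody. Thus we have the following.

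\begin{thm}[\cite{CM}]\label{thm:tree}
The graph whose vertices are the edges and triangles, joined by inclusion, is a tree. Those containing a given $A$-curve span a subtree.
\end{thm}

The curves of an edge $\{u,v\}$ cobound an annulus $Q$ with two marked points. Let $d\ne u,v$ be an $A$-curve. A null-homotopic curve has an even number of marked points on each side. So every wave of $d$ with respect to $u\cup v$ lies in $Q$ and cuts off a disk containing both marked points. If $d\subset Q$, then $d$ itself bounds such a disk. The boundary of this disk is an $A$-curve, the \emph{slope} of $d$ with respect to $\{u,v\}$. Two such disks with disjoint frontiers are nested. Hence the slope is well defined, and \emph{disjoint $A$-curves have the same slope}. The slopes therefore label the branches of the tree at $\{u,v\}$.

For multicurves $\mathbf a,\mathbf b$ crossing a curve $d$, let $\tw_d(\mathbf a,\mathbf b)$ be the diameter of their projections to the annulus about $d$ \cite[Section 2.4]{MM2}. It satisfies the triangle inequality and is at most $1$ for disjoint multicurves. Moreover, $\tw_d(\mathbf a,\tau_d^n\mathbf b)\to\infty$ as $n\to\infty$. A lower bound on $\tw_d$ includes the assertion that it is defined.

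\begin{lemma}\label{lem:spiral}
If $\tw_d(\mathbf a,g)\ge10$ for a curve $g$, then every arc of $d\setminus\mathbf a$ is parallel to at least two arcs of $g\setminus\mathbf a$.
\end{lemma}

\begin{proof}
Use geodesics in a hyperbolic metric. Let $\tilde d$ be a lift of $d$, with deck translation $h$, and let $\dots,a_0,a_1,\dots$ be the successive lifts of $\mathbf a$ crossing it. Some lift $\tilde g$ crosses three $h$-translates of $a_0$, and so crosses every $a_i$ for two full periods. The segments of $\tilde g$ and $\tilde d$ between $a_i$ and $a_{i+1}$ project to parallel arcs. Two segments of $\tilde g$ one period apart project to distinct arcs. Otherwise a translation along $\tilde g$ would agree with $h$ on both $a_i$ and $a_{i+1}$, hence would equal $h$, forcing $g=d$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $d$ be an $A$-curve.
\begin{enumerate}
\item Suppose $d$ crosses an edge $\{u,v\}$. Every $A$-curve $a$ with a slope different from that of $d$ crosses $d$, and $\tw_d(u\cup v,a)<10$.
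\item Suppose $C\neq A$ is a trivial tangle sharing a shadow $c\neq d$ with $A$. Every $C$-curve $g\ne c$ crosses $d$. If $d$ crosses $c$, then also $\tw_d(c,g)<10$. In particular, $c$ is the only common shadow.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, then $a$ would be disjoint from a wave of $d$, by Lemma \ref{lem:spiral}, and the slopes would agree.

For (2), take a wave of $d$ with respect to $c$ in $A$, or $d$ itself if it misses $c$. Do the same for $g$ in $C$. If (2) failed, these could be chosen disjoint. Delete the strand of $c$ and shrink $c$ to an unmarked point. We obtain compressing curves for the two remaining rational tangles that meet at most once. These tangles are then equal, so $A=C$ by (E).
\end{proof}

The uniqueness of $c$ is due to Cho and Koda \cite{CK}.

\subsection{Splittings in Four Dimensions}

A bridge trisection is determined by its spine $(\Sigma;T_\alpha,T_\beta,T_\gamma)$, a triple of trivial tangles whose pairwise unions are unlinks \cite{MZ}. It is \emph{perturbed} if and only if shadows of two of the tangles form an embedded alternating polygon that meets a shadow of the third in exactly one endpoint \cite[Section 6]{MZ}.

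In a marked trisection we name the tangles so that $\delta$ is a shadow for $T_\gamma$. Thus $\delta$ misses some common shadow of $T_\alpha$ and $T_\beta$. An \emph{equivalence} is an orientation-preserving homeomorphism of bridge spheres that matches the tangles in some order, and matches the markings if these are given.

Our model is the following. On a sphere $\Sigma$, draw a hexagon with vertices $v_0,\dots,v_5$ and sides $e_{01},\dots,e_{50}$. Let $\delta$ be the diagonal $v_0v_3$, and let $\eps$ be an arc outside the hexagon with endpoints $p,q$. Define $T_\alpha$ and $T_\beta$ by the shadows
\[
T_\alpha:\ e_{01},\,e_{23},\,e_{45},\,\eps,\qquad\qquad T_\beta:\ e_{12},\,e_{34},\,e_{50},\,\eps .
\]
Erasing $v_0$ and $v_3$ turns $\Sigma$ into $F$, where we take $x=e_{12}$, $y=e_{45}$ and $z=\eps$. Resolving either tangle along $\delta$, that is, adjoining $\delta$ and pushing it inward, gives $A$.

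The push leaves an arc $\rho_\alpha$ from the midpoint of $\delta$ to the strand of $x$, or an arc $\rho_\beta$ to the strand of $y$. The exterior of $T_\alpha$ is that of $A\cup\rho_\alpha$, and likewise for $\beta$. The half turn $R$ of the model exchanges $\alpha$ with $\beta$ and $x$ with $y$.

A \emph{cord} is a homotopy class of paths in $B^3\setminus A$ from the strand of $x$ to the strand of $y$. Base $\pi_1(B^3\setminus A)=\gen{X,Y,Z}$ between the disks bounded by $x,y,z$, so that cords are double cosets $\gen Xw\gen Y$. The path $\rho_\alpha\cup\rho_\beta$ represents the trivial double coset, which we call $\eta$.

Call a trivial tangle $C$ bounded by $F$ \emph{admissible} if $A\cup\overline C$ is a two-component unlink with the strands of $x$ and $y$ in different components. Bridge splittings of unlinks are standard \cite[Section 2.1]{MZ}, so $A$ and $C$ share a shadow $c$, of type $x$ or $y$. Let $T_\gamma$ be $C$ together with a strand whose shadow is $\delta$. Its unions with $T_\alpha$ and $T_\beta$ are perturbations of $A\cup\overline C$. We obtain a marked trisection $\T(C)$.

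\begin{lemma}\label{lem:surface}
$\T(C)$ trisects a ribbon sphere of fusion number at most one. This sphere is unchanged if $C$ is altered by Dehn twists about $A$-curves.
\end{lemma}

\begin{proof}
The triple $(A,A,C)$ trisects an unlink of two spheres \cite[Proposition 4.1]{MZ}. Passing to $\T(C)$ attaches a 1-handle with core $\eta$ \cite[Lemma 3.3]{MTZ}. The result depends only on the homotopy class of the core and on which orientations of the unlink extend \cite{Bo}. A twist about an $A$-curve fixes every cord and every marked point, so it changes neither.
\end{proof}

Let $H$ be the group of mapping classes of $F$ that extend over $(B^3,A)$ and preserve each strand. Erasing $p$ and $q$ maps $H$ onto the corresponding group of a rational tangle. That group is abelian, generated by $\sigma_x$ and $\sigma_y$ with the relation $\sigma_x^2=\sigma_y^2$. Hence there is a homomorphism
\[
f\colon H\to\Z/4,\qquad f(\sigma_x)=1,\quad f(\sigma_y)=-1,
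\]
that factors through this erasure. Pushing $y$ around a loop multiplies each cord $w\in\gen{X,Z}$ on the right by the class of the loop in $\gen{X,Z}$. So for each such $w$ we may choose $\phi_w\in H$ that fixes $y$, sends the cord $w$ to $\eta$, and has $f(\phi_w)=0$.

\begin{definition}\label{def:normal}
Set $\T(w,C)=\T(\phi_wC)$. The pair $(w,C)$ is \emph{normal} if $C$ is admissible, $w\in\gen{X,Z}$ is a reduced word beginning with $Z^iX^j$ for some $i,j>0$, and one of the following holds:
\begin{enumerate}
\item $c\ne x$, and the slope of $c$ with respect to $\{x,z\}$ is not $y$;
\item $c=x$, and $w$ ends in a nonzero power of $X$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:group} below, the choice of $\phi_w$ does not matter.

\section{Technical Lemmas}

Let $\Gamma\le H$ be the image of the group of mapping classes of $\Sigma$ that preserve $\delta$, $T_\alpha$ and $T_\beta$. By (E),
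\begin{equation}\label{eq:equiv}
\T(C)\text{ and }\T(C')\text{ are equivalent}\iff C'=\phi C\text{ for some }\phi\in\Gamma\cup R\Gamma.
\end{equation}
Define $\hG\ge\Gamma$ in the same way, but allow each of $T_\alpha$ and $T_\beta$ to change by its own power of $\sigma_\delta$. The group $\hG$ preserves $\eta$. Let $\Omega$ be the graph on the $\hG$-orbit of $\{x,y,z\}$ in which disjoint curves are joined.

A curve in $\Sigma$ is \emph{free} if it misses $\delta$. A free $T_\alpha$- or $T_\beta$-curve is an $A$-curve when viewed in $F$. A \emph{weak pair} $(a,b)$ consists of a free $T_\alpha$-curve and a free $T_\beta$-curve that are disjoint in $\Sigma$. The images of weak pairs in $F$ are permuted by $\hG$. We will twice use the following observation.

\begin{itemize}
\item[(U)] After $p$ and $q$ are erased, the only free $T_\alpha$-curve surrounds $y$, and the only free $T_\beta$-curve surrounds $x$.
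\end{itemize}
Indeed, two such $T_\alpha$-curves would both cut off $\{v_4,v_5\}$ and so would cross. By (W), free curves would then separate all three strands, although $\delta$ joins two of them.

\begin{lemma}\label{lem:group}
We have $\Gamma=\hG\cap\ker f$. An element of $H$ fixing one of $x,y,z$ lies in $\hG$ if and only if it preserves $\eta$, and every element fixing $z$ does so.
\end{lemma}

\begin{proof}
By (E), $\sigma_x^i\sigma_y^j\sigma_\delta^l$ sends $T_\alpha$ to $\sigma_\delta^{i+l}T_\alpha$ and $T_\beta$ to $\sigma_\delta^{j+l}T_\beta$. By (U), a class preserving $\delta,T_\alpha,T_\beta$ has this form once $p$ and $q$ are erased, and then $i=j=-l$. So $\Gamma\le\ker f$.

Conversely, each $\phi\in\hG$ has $\sigma_y^m\phi\in\Gamma$ for some $m$, and $4$ divides $m$ if $f(\phi)=0$. Let $W$ be a neighborhood of the quadrilateral $v_3v_4v_5v_0$, so that $\partial W$ is a $T_\beta$-curve. The class $\tau_y\tau_{\partial W}\tau_\delta^{-1}$ preserves $T_\beta$ by the formula above and $T_\alpha$ by (E). Its image is $\sigma_y^4$, so $\phi\in\Gamma$.

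An element fixing $t\in\{x,y,z\}$ is a push of $t$ composed with powers of $\sigma_x,\sigma_y,\sigma_z\in\hG$. Pushes of $z$ lie in $\Gamma$ by (E). By symmetry it remains to consider pushes of $y$ along loops whose class lies in $\gen X$. These are generated by one push around $v_1$ that fixes $z$, together with the pushes of $y$ around shadows $z'$ of type $z$ disjoint from $y$. Draw $z'$ in $\Sigma\setminus W$, where it is a shadow for $T_\beta$. Up to twists about $y$, the push lifts to $\tau_s\tau_y^{-1}\tau_{z'}^{-1}$, where $s$ is a free curve surrounding $y\cup z'$. This eyeglass twist is both a push of the $T_\alpha$-shadow $y$ and a push of the $T_\beta$-shadow $z'$. So it preserves both tangles.
\end{proof}

Since $\sigma_y$ fixes $x$, $y$ and $z$, the vertices of $\Omega$ also form the $\Gamma$-orbit of $\{x,y,z\}$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Every $A$-curve disjoint from a vertex of $\Omega$ of type $z$ lies in $\Omega$.
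\item Let $\phi\in H$ fix $y$ and send the cord $w\in\gen{X,Z}$ to $\eta$. Then $\phi x\in\Omega$ if and only if $w\in\gen X\gen Z$, and $\phi z\in\Omega$ if and only if $w\in\gen X$.
\item If both curves of a weak pair are disjoint in $F$ from some $t\in\Omega$, then one of them lies in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rational tangle has only one compressing curve. So the pushes of a shadow act transitively on the triangles containing it. With Lemma \ref{lem:group}, this gives (1).

For (2), the cord $\eta$ can be made to cross the disk of any vertex of $\Omega$ of type $x$ once, and to miss the disk of any vertex of type $z$. This gives necessity. If $w\in\gen X$, then $\phi\in\hG$. If $w\in\gen X\gen Z$, we reduce to that case by pushing $y$ around $p$ in the complement of $x$.

For (3), by (1) and symmetry we may assume that $t=y$ and that the pair $(a,b)$ lies in $\{\phi x,\phi z\}$, with $\phi$ as in (2). Consider the tree dual to the lifts of the disks of $\phi x,y,\phi z$ in the universal cover of $B^3\setminus A$. The cord $\eta$ gives a geodesic in this tree. Since $\rho_\alpha$ misses the disk of $a$ and $\rho_\beta$ misses the disk of $b$, no edge labeled $a$ strictly precedes an edge labeled $b$ on this geodesic.

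If $w\notin\gen X\gen Z$, the labels begin $\phi x,\phi z,\phi z,\phi x$, which excludes every pair. If $w\in\gen X\gen Z\setminus\gen X$, they begin $\phi x,\phi z,\phi z$, so the pair must contain $\phi x\in\Omega$. If $w\in\gen X$, both curves lie in $\Omega$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $a_1,a_2,a_3,a_4$ be free curves, each a $T_\alpha$- or $T_\beta$-curve, with cyclically consecutive curves disjoint. Then $a_1$ misses $a_3$, or $a_2$ misses $a_4$.
\end{lemma}

\begin{proof}
Collapse $\delta$, leaving a sphere $\Sigma/\delta$ with seven marked points. If both pairs cross, they lie in disjoint disks, each with at least three marked points. Say $a_1\cup a_3$ lies in a disk $D$ with exactly three. Both curves then surround the same two points, the ends of a strand of $A$. They cannot belong to the same tangle, since (W) would give two disjoint disks in $D$ with two points each. So the two points are $p$ and $q$. Erasing them does not affect the intersection of $a_2$ and $a_4$, because $D$ keeps a marked point. This contradicts (U).
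\end{proof}

We next move splitting spheres through $S^3=B_\alpha\cup(\Sigma\times I)\cup B_\beta$. Let $L=T_\alpha\cup\overline{T_\beta}$, vertical in the collar. A \emph{system} is a disjoint union $S$ of spheres missing $L\cup(\delta\times I)$ that is nonzero in $H_2(S^3\setminus L;\Z/2)$. A transverse level sphere cuts $S$ into planar pieces. A boundary curve of a piece is \emph{trivial} if it bounds an unmarked disk in the level. A piece with exactly one nontrivial boundary curve is a \emph{cap}. By Dehn's lemma, that curve is a free $T_\alpha$- or $T_\beta$-curve, according to the side of the cap.

\emph{Every level has a cap.} If all curves were trivial, $L$ would lie in one component of $S^3\setminus S$. So there is a nontrivial curve, and we take one that is innermost on $S$.

\emph{Compressing or $\partial$-compressing a cap leaves a cap on the same side.} This is clear for a compression, and for a $\partial$-compression that merges two boundary curves. Otherwise one boundary curve splits in two, as does the piece. If that curve was nontrivial, one of the new curves is nontrivial. If it was trivial, the new curves are both trivial or both nontrivial. In each case one of the pieces is a cap.

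Call $S$ \emph{balanced} if it is vertical in the collar except for at most one saddle, and both $S_\alpha=S\cap B_\alpha$ and $S_\beta=S\cap B_\beta$ contain caps. Curves on levels separated by one saddle are disjoint up to isotopy, so these caps give a weak pair. Let $\Omega_0$ be the component of $\Omega$ containing $x,y,z$. Call a weak pair, or a balanced system, \emph{anchored} if one of its two curves lies in $\Omega_0$. By Lemma \ref{lem:local}(3), this does not depend on the choice of caps.

\begin{lemma}\label{lem:descent}
Let $\G_\alpha$ and $\G_\beta$ be finite families of arcs in $\Sigma$, ending on $\delta$ or at marked points, all with disjoint interiors. There is an anchored balanced system with $S_\alpha$ and $S_\beta$ incompressible such that, for some $\xi\in\{\alpha,\beta\}$, the surface $S_\xi$ has no $\partial$-compression along a subarc of $\G_\xi\setminus\delta$.
\end{lemma}

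Here all disks lie in the tangle complements, and we allow $\partial$-compressions along inessential arcs.

\begin{proof}
The sphere meeting $\Sigma$ in the curve around $\eps$ is anchored and balanced. Among such systems, with the saddle lying over the complement of $\G=\G_\alpha\cup\G_\beta$, choose one minimizing the number $n$ of points in which a level meets $\G$. Compress $S_\alpha$ and $S_\beta$ as far as possible. This changes neither $n$ nor the cap curves.

Suppose both $\partial$-compressions exist. Use them to bring saddles $s_\alpha$ and $s_\beta$ into the collar. Let $s_0$ be the original saddle, or a trivial move if there is none. The three saddles lie over disjoint parts of $\Sigma$, so they can be placed in any vertical order. Name a level by the set of saddles on its $\alpha$ side. The original levels are $\{s_\alpha\}$ and $\{s_\alpha,s_0\}$. The levels
\begin{equation}\label{eq:levels}
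\emptyset,\qquad\{s_\beta\},\qquad\{s_\beta,s_0\},\qquad\{s_\beta,s_0,s_\alpha\}
\end{equation}
each meet $\G$ at most $n-2$ times.

These six levels form a hexagon in the cube of subsets, bounding the three squares at the vertex $\{s_0\}$. Choose a cap at each of the seven vertices, keeping the original two. Since caps survive $\partial$-compression, we may choose an $\alpha$ cap at $\emptyset$ and a $\beta$ cap at $\{s_\beta,s_0,s_\alpha\}$. By Lemma \ref{lem:square}, each square has a diagonal whose cap curves are disjoint. Adding these diagonals triangulates the hexagon.

An edge joining an $\alpha$ cap to a $\beta$ cap gives a weak pair, and each triangle has zero or two such edges. If one is anchored, so is the other, by Lemma \ref{lem:local}(3). Start from the original edge and follow these edges through the triangles. We arrive at another boundary edge, which must join consecutive levels in \eqref{eq:levels}.

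Take the region between those levels as a new collar. Its system is balanced: if the two caps occur in the opposite order, they survive passage across the saddle, which is a $\partial$-compression. It is anchored by Lemma \ref{lem:local}(3). After its saddle is slid off $\G$, it meets $\G$ at most $n-2$ times. This contradicts minimality.
\end{proof}

\begin{prop}\label{prop:connected}
The graph $\Omega$ is connected.
\end{prop}

\begin{proof}
For $\phi\in\hG$, the curve $\phi z$ comes from a common shadow of $T_\alpha$ and $T_\beta$ missing $\delta$. Apply Lemma \ref{lem:descent} to two parallel copies of this shadow. If $S_\xi$ met its copy, an outermost subdisk of the bridge disk would give a forbidden $\partial$-compression. So $\phi z$ misses both cap curves, one of which lies in $\Omega_0$. Thus $\phi x,\phi y,\phi z\in\Omega_0$.
\end{proof}

We now allow shadows to cross $\delta$. Let $a'$ and $b'$ be shadows for $T_\alpha$ and $T_\beta$, positioned so that their arcs in $\Sigma/\delta$ are essential. Let $g$ be an arc in $\Sigma/\delta$ of one of two kinds. Either it joins two marked points of $F$, and $\hat g$ is the curve surrounding it, or it is a loop at $\delta$ that forms an essential curve $\hat g$ in $F$.

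\begin{prop}\label{prop:cross}
There is a constant $k_0$ with the following property. Suppose $a',b',g$ have disjoint interiors, and $\hat g$ has at least two waves with respect to every $A$-curve that is disjoint from some vertex of $\Omega$. Then $\dist(\hat g,\Omega)\le k_0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:descent} with $\G_\alpha=\{a',g\}$, and with $\G_\beta$ consisting of $b'$ and a parallel copy of $g$. Let $(a,b)$ be the resulting weak pair, and say $\xi=\alpha$. If $S_\alpha$ meets $a'$, an outermost subdisk $\Delta_1$ of the bridge disk is a $\partial$-compressing disk along an arc $\omega_1\subset a'$. This arc must cross $\delta$.

\underline{Case 1:} $\omega_1$ crosses $\delta$ once. We show that this is impossible. After resolving along $\delta$, the disk $\Delta_1$ meets $A$ in one point. We may take $\rho_\alpha$ to be an arc in $\Delta_1$ from that point to $\omega_1\cap\delta$.

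Let $\Delta\subset B_\alpha\setminus A$ be a compressing disk for $S_\alpha$, or a $\partial$-compressing disk along a subarc of $g$. Then $\Delta\cap\Delta_1$ consists of circles and of arcs ending on $S_\alpha$. None of them separates the puncture of $\Delta_1$ from $\omega_1$. Otherwise the punctured subdisk of $\Delta_1$, a subdisk of $\Delta$ and a singular disk in $S$ would form a 2-cycle in $S^3$ meeting the link $A\cup\overline A$ once. So $\rho_\alpha$ can be isotoped within $\Delta_1$ to miss $\Delta$. Equivalently, $\Delta$ can be isotoped rel boundary into the exterior of $T_\alpha$. Hence, even in $B_\alpha\setminus A$, the surface $S_\alpha$ is incompressible and has no $\partial$-compression along $g$.

By hypothesis and (B), some interior subarc of $g$ is a wave with respect to $a$. Indeed, if $g$ is a loop, only one arc of $\hat g\setminus a$ passes through $\delta$. If it is not, the arcs turning around its ends are not waves. Extend this subarc slightly across $a$ at both ends, and close it up with an arc $\kappa$ parallel to $a$ and missing $S$. The resulting simple closed curve bounds a disk in $B_\alpha\setminus A$. After circles of intersection are removed, $S_\alpha$ cuts off at least two outermost subdisks of this disk. One of them misses $\kappa$ and is a $\partial$-compression along $g$, a contradiction.

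So either $S_\alpha$ misses $a'$, or $\omega_1$ crosses $\delta$ at least twice. In both situations some arc $\omega$ of $a'$ in $\Sigma/\delta$ misses $a$ and $b$.

\underline{Case 2:} $\omega$ joins two marked points of $F$, or is a loop that is essential in $F$. Then $\hat\omega$ misses $a$ and $b$ and meets $\hat g$ at most four times. This bounds the distance.

\underline{Case 3:} $\omega$ joins $\delta$ to a marked point $v$ of $F$, or is a loop around one such point. We argue in the spirit of \cite{MS}. Let $N$ be the disk obtained by thickening $\delta\cup\omega$, together with all loops of $a'\cup b'$ around $v$ alone and their interiors. Its marked points are $v_0,v_3,v$, and we may isotope $a$ and $b$ off it. The arcs of $a',b',g$ outside $N$ are essential in $\Sigma\setminus N$. Each arc of $a'$ or $b'$ passing through $N$ separates its marked points. For one of the two tangles, $v_0,v_3,v$ lie on three different strands. The rest of the argument is symmetric, so say this tangle is $T_\beta$.

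Consider the $T_\beta$-curves $h$ that miss $N$, or meet it in one arc disjoint from $b'$. The curve $b$ is one of them. Choose $h$ minimizing $|h\cap b'|$. If $h$ meets $b'$, then $b'$ has a wave with respect to $h$. If the wave missed $N$, one of the two surgered curves would be a better choice. If it passed through $N$ once, the surgered curve not containing $h\cap N$ would be a better choice. So the wave passes through $N$ at least twice. Whether or not $h$ meets $b'$, some arc of $b'\setminus N$ therefore misses $h$.

Now $h\setminus N$ is essential, since $N$ contains no $T_\beta$-curve. It can be isotoped off $b$ in $\Sigma\setminus N$. Otherwise one of the two waves of $h$ with respect to $b$ would miss $N$. By (W), the four strands would then fall into three nonempty groups, one of which contains three strands.

Finally, $\Sigma\setminus N$ is $F$ minus a neighborhood of $v$. In it, $b$, $h\setminus N$, an arc of $b'\setminus N$, and $g\setminus N$ form a chain of consecutively disjoint essential curves and arcs. This bounds $\dist(b,\hat g)$, and $\dist(b,\Omega)\le1$.
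\end{proof}

\section{Theorems}

We first record the results that put a marked trisection into the form $\T(C)$.

\begin{itemize}
\item Lewis-Monkman \cite[Sections 3 and 4]{LM}: a knotted connected surface with a weakly-reducible 4-bridge trisection is a sphere, and every ribbon sphere of fusion number one has such a trisection. For an unperturbed one of a sphere, each pairwise union has two components, and $\delta$ is primitive for $T_\alpha$ and $T_\beta$ (it meets a shadow of each in just one endpoint). Resolving along $\delta$ and deleting its strand gives a 3-bridge trisection of an unlink of two spheres.
\item Scharlemann \cite{Sc}: if a band sum of a two-component unlink is the unknot, then the band is trivial.
\item Ozawa \cite[Theorem 1.1]{Oz}: a trivial spatial graph in bridge position lies on a sphere meeting the bridge sphere in one circle.
\end{itemize}

\begin{thm}\label{thm:normal}
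Every marked 4-bridge trisection of a knotted connected surface, and every unperturbed one of the unknotted sphere, is equivalent to $\T(w,C)$ for a normal pair $(w,C)$. Normal pairs $(w,C)$ and $(w',C')$ give equivalent marked trisections if and only if $w=w'$ and $C'=\tau_x^i\tau_y^j\tau_z^l(C)$ with $i+j$ even.
\end{thm}

\begin{proof}
\underline{Step 1: the model.} A 3-bridge surface is unknotted \cite{MZ}, so in both cases we have an unperturbed trisection of a sphere. By Euler characteristic, the resolutions of $T_\alpha$ and $T_\beta$ along $\delta$ form a three-component unlink. They are therefore equal.

Delete the component given by $\eps$. The remaining two-component unlink becomes an unknot after surgery on a band with core $\rho_\alpha\cup\rho_\beta$. By Scharlemann's theorem, its union with this core is a trivial graph. This graph is in bridge position, with one arc and one tripod on each side. On the circle provided by Ozawa's theorem, the two ends of each arc are adjacent among the five points. We obtain disjoint shadows $x$ for $T_\beta$ and $y$ for $T_\alpha$ that miss $\delta$. By (E) they can be taken to miss $\eps$ as well.

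Identify these four arcs with those of the model. By (E) and primitivity, $T_\alpha$ differs from the model tangle by a power of $\sigma_x$, and $T_\beta$ by a power of $\sigma_y$. Undoing these gives $\T(C_0)$, where $C_0$ is admissible because the surface is connected. Let $c_0$ be its common shadow with $A$.

If $c_0\in\Omega$, then by \eqref{eq:equiv} we may assume $c_0=x$. Then $e_{12}$ is a shadow for both $T_\beta$ and $T_\gamma$ meeting $e_{01}$ in one endpoint, so the trisection is perturbed. Hence $c_0\notin\Omega$.

\underline{Step 2: the nearest vertex.} By Theorem \ref{thm:tree} and Proposition \ref{prop:connected}, the edges and triangles meeting $\Omega$ span a subtree. So do those containing $c_0$.

Suppose the two subtrees are disjoint. The unique shortest path between them leaves the first from a triangle $\{t,u,v\}$ through an edge $\{u,v\}$, with $t\in\Omega$ and $u,v\notin\Omega$. This is the only triangle with exactly one vertex $t$ in $\Omega$ for which $c_0$ has a slope other than $t$ with respect to the opposite edge.

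Suppose instead that the subtrees meet. By Lemma \ref{lem:local}(1), $c_0$ is disjoint from no vertex of $\Omega$ of type $z$. So every edge or triangle in their intersection has exactly one vertex $t$ in $\Omega$. The intersection is connected, so $t$ is unique.

In both cases $t$ has type $x$ or $y$, and by \eqref{eq:equiv} we may assume $t=y$. Choose $\phi\in H$ carrying $\{x,y,z\}$ to the distinguished triangle in the first case, and to a triangle containing $c_0$ and $y$ in the second. By Lemma \ref{lem:local}(2), the cord $\phi^{-1}\eta$ is a reduced word $w$ beginning with $Z^iX^j$, where $i,j\neq0$.

In the second case, compose $\phi$ with a push of $y$ fixing $x$, so that $w$ ends in a power of $X$. The half twists $\sigma_x$ and $\sigma_z$ invert $X$ and $Z$, so we can arrange $i,j>0$. A power of $\sigma_y$ arranges $f(\phi)=0$. Then $(w,\phi^{-1}C_0)$ is normal, and it gives our trisection.

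\underline{Step 3: uniqueness.} For a normal pair, Lemma \ref{lem:local}(2) gives $\phi_wx,\phi_wz\notin\Omega$. So all of $\Omega$ has slope $y$ with respect to this edge. Thus the two kinds of normal pair fall into the two cases of Step 2, with $t=y$. In the first case the distinguished triangle is $\phi_w\{x,y,z\}$.

Suppose $\phi\in\Gamma\cup R\Gamma$ sends $\phi_wC$ to $\phi_{w'}C'$. It preserves $\Omega$, so the two pairs are of the same kind and $\phi$ fixes $y$. In particular, $\phi\in\Gamma$. The class $\psi=\phi_{w'}^{-1}\phi\,\phi_w$ sends $C$ to $C'$ and the cord $w$ to $w'$, and $f(\psi)=0$.

In the first case $\psi$ fixes $x,y,z$, so $\psi=\sigma_x^i\sigma_y^j\sigma_z^l$. The sign conventions force $i$ and $l$ to be even, and then $w=w'$. Since $f(\psi)=0$, we have $i\equiv j\pmod 4$. So $\psi$ has the stated form.

In the second case $\psi$ fixes $x$ and $y$, so it sends the cord $w$ to $w(X^{\pm1},Z^{\pm1})Z^m$ for some $m$. Normality forces both signs to be positive and $m=0$, so $w=w'$. Thus $\psi$ preserves the orientations of the strands of $x$ and $z$, and also that of $y$, since $f(\psi)=0$. Hence $C$ and $C'$ pair the marked points in the same way. Both have the shadow $x$, and deleting its strand leaves rational tangles at distance one from that of $A$. By (E), $C'=\sigma_z^lC$ for some $l$, and the pairing shows that $l$ is even.

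Conversely, $\lambda=\tau_x^i\tau_y^j\tau_z^l$ fixes $y$ and every cord, and $f(\lambda)=0$ when $i+j$ is even. By Lemma \ref{lem:group}, $\phi_w\lambda\phi_w^{-1}\in\Gamma$, so $\T(w,C)$ and $\T(w,\lambda C)$ are equivalent.
\end{proof}

\begin{thm}\label{thm:unique}
There is a constant $k$ with the following property. Let $(w,C)$ be normal, and suppose $A$ has shadows $d_1,d_2$ with $\dist(d_1,d_2)\ge k$ and $\tw_{d_i}(x\cup z,c)\ge k$ for $i=1,2$. Then $\T(w,C)$ is unperturbed and has exactly one weak-reducing shadow $\delta$. Hence $w$ and the class of $C$ form a complete invariant of the unmarked trisection.
\end{thm}

\begin{proof}
Take $k=k_0+40$. Replace $C,c,d_1,d_2$ by their images under $\phi_w$, and put $\{u,v\}=\phi_w\{x,z\}$. With respect to this edge, $\Omega$ has slope $y$ and $c$ does not. By Lemma \ref{lem:twist}(1), each $d_i$ has the slope of $c$.

Let $\hat g$ be any $C$-curve, and let $a$ be an $A$-curve disjoint from a vertex of $\Omega$. Either $a$ has slope $y$ and crosses both $d_i$, or $a\in\{u,v\}$ and it crosses at least one of them. Whenever $a$ crosses $d_i$, Lemma \ref{lem:twist} gives
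\[
\tw_{d_i}(a,\hat g)\ge k-20.
\]
Since $d_i$ has a wave with respect to $a$, Lemma \ref{lem:spiral} shows that $\hat g$ has two. Moreover, $\dist(\hat g,\Omega)>k_0$. Indeed, a path of length at most $k_0$ from $\Omega$ to $\hat g$ would contain a curve missing $d_1$ and a curve missing $d_2$, giving $\dist(d_1,d_2)\le k_0+2$. So no $C$-curve can play the role of $\hat g$ in Proposition \ref{prop:cross}.

We claim that if $a',b',\delta'$ are shadows for $T_\alpha,T_\beta,T_\gamma$ with disjoint interiors, then $\delta'=\delta$. Put them in minimal position with the curve $s$ surrounding $\delta$, and suppose $\delta'\ne\delta$. If $\delta'$ misses $s$, let $g=\delta'$. Otherwise an outermost subdisk of its bridge disk gives a wave $g$ of $\delta'$ with respect to the $T_\gamma$-curve $s$. This wave lies outside the disk around $\delta$, since a wave cannot cut off a single marked point. Either way, $\hat g$ is a $C$-curve and $a',b',g$ have disjoint interiors. This contradicts the previous paragraph and proves the claim.

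Any weak reduction, in any order of the tangles, provides such a triple after its common shadow is doubled. Since $\delta$ is a shadow for neither $T_\alpha$ nor $T_\beta$, the weak-reducing shadow must be $\delta$.

Finally, suppose a polygon and an extra shadow exhibit a perturbation. If the extra shadow belongs to $T_\gamma$, it joins different components of $T_\alpha\cup\overline{T_\beta}$, so it is not $\delta$. Otherwise the polygon has a $T_\gamma$-side other than $\delta$, because no strand of $T_\alpha$ or $T_\beta$ joins $v_0$ to $v_3$. Both possibilities contradict the claim.
\end{proof}

We close by showing that the knot places no restriction on the word.

\begin{cor}\label{cor:words}
Let $K$ be a ribbon sphere of fusion number at most one, and let $w$ be any reduced word beginning with $Z^iX^j$, where $i,j>0$. Then $K$ has a trisection $\T(w,C)$ satisfying the hypotheses of Theorem \ref{thm:unique}.
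\end{cor}

\begin{proof}
Some $\T(C_0)$ trisects $K$. For knotted $K$ this follows from \cite{LM} and Theorem \ref{thm:normal}. For the unknot, take any admissible $C_0$ with shadow $x$. Put $C_1=\phi_w^{-1}C_0$, and let $c_1$ be its common shadow with $A$.

Choose a triangle $\{x,y',z\}$ with $y'\ne y$, and then a triangle $\{d_1,y',z\}$ with $d_1\ne x$. The curve $d_1$ crosses $x$ and has slope $y'$ with respect to $\{x,z\}$. The $A$-curves have infinite diameter in the curve graph, since $H$ contains a pseudo-Anosov class \cite{FL} and these have unbounded orbits \cite{MM1}. Choose an $A$-curve $d$ with $\dist(d,d_1)\ge k$, and let $d_2=\tau_{d_1}^m(d)$. For large $m$, the curve $d_2$ crosses $x\cup z$ and $c_1$, and $\tw_{d_1}(x\cup z,d_2)$ is as large as we wish.

Let $C=\tau_{d_2}^n(C_1)$. As $n\to\infty$, both $\tw_{d_2}(x\cup z,c)$ and $\tw_{d_2}(d_1,c)$ tend to infinity. Once the latter is large, Behrstock's inequality \cite{Be} bounds $\tw_{d_1}(d_2,c)$ by a universal constant. So both twisting hypotheses hold for suitable $m$ and $n$. By Lemma \ref{lem:twist}(1), $c$ has slope $y'$, so $(w,C)$ is normal. By Lemma \ref{lem:surface}, $\T(w,C)$ trisects $K$.
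\end{proof}

\begin{rmk}\label{rmk:scope}
The hypothesis of Theorem \ref{thm:unique} holds on entire branches of the tree. Suppose $c$ satisfies it with $k+10$ in place of $k$, and take an edge containing $c$. By Lemma \ref{lem:twist}(1), it then holds for every $A$-curve whose slope with respect to that edge differs from those of $d_1$ and $d_2$.

It cannot simply be dropped. If $c=x$, then $\phi_wx$, drawn in $\Sigma\setminus W$, is a shadow for both $T_\beta$ and $T_\gamma$. It misses the $T_\alpha$-shadow $y$, which is therefore a second weak-reducing shadow.
\end{rmk}

\end{document}
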